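\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,upgreek}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\MTh}{\mathrm{MTh}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\stp}{\mathrm{stp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Stwo}{\mathrm{S4.2}}
\newcommand{\Sthree}{\mathrm{S4.3}}
\newcommand{\clC}{\mathcal C}
\newcommand{\clD}{\mathcal D}
\newcommand{\clK}{\mathcal K}
\newcommand{\clR}{\mathcal R}
\newcommand{\MM}{\mathbb M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\mvf}{\upvarphi}
\newcommand{\mpsi}{\uppsi}
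\newcommand{\ind}[1]{\mathrel{\perp\!\!\!\perp_{#1}}}

\title{On modal logics of elementary extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Given a complete first-order theory $T$ in a countable signature, we calculate the robust modal theory of the elementary extension relation on the models of $T$, that is, the modal logic obtained in all sufficiently strong model-theoretic languages. It is $\Sthree$ iff $T$ is uncountably categorical. If $T$ is $\omega$-stable with finitely many dimensions, say $d$, it is the logic of the $d$th direct powers of ordinals, and it determines $d$. For every other theory it is $\Stwo$. We also obtain $\Stwo$ for the ordinary extension relation on every elementary class with joint embedding and an unstable quantifier-free formula.

\medskip
\noindent
Keywords: \textit{modal logic, robust modal theory, logic of extensions, classification theory, uncountable categoricity, dimension}
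\end{abstract}

\section*{Introduction}

A relation between models gives a meaning to the modal operator: a statement is possible in a model if it holds in a related one. The prototypes are provability logic \cite{Solovay} and the logic of forcing \cite{HL,HLL}. For the extension relation, modal logics have been studied for abelian groups \cite{BBL}, for graphs \cite{HW}, and for groups, linear orders and sets \cite{W1,W2,W3}.

A general framework is due to Saveliev and Shapirovsky \cite{SS}. The logic of a class $\clC$ and a relation $\clR$ depends on the language in which statements are made, but it stops changing once the language is strong enough. Its final value is the \emph{robust theory} of $(\clC,\clR)$. They proved that this theory is Kripke complete when each model is related to only a set of isomorphism types. They also calculated it for submodels and quotients in several classes.

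Each of these calculations concerns one particular class and uses specially chosen members of it. This leaves a basic question: which logics occur, and what does the logic say about the class? We answer it for the elementary extension relation $\preccurlyeq$ on the models of an arbitrary complete countable theory.

For $1\le d<\omega$, let $\Lambda_d$ be the set of modal formulas valid in all Kripke frames $(\theta,\le)^d$, where $\theta$ is a non-zero ordinal and the order is coordinatewise. For superstable $T$, let $d(T)$ be the number of \emph{dimensions} of $T$, that is, of non-orthogonality classes of regular types.

\begin{theorem}\label{main}
Let $T$ be a complete theory in a countable signature, with infinite models. The robust theory of $(\Mod(T),\preccurlyeq)$ is
\[
\begin{cases}
\Lambda_d&\text{if $T$ is $\omega$-stable and $d(T)=d$ is finite},\\
\Stwo&\text{otherwise}.
\end{cases}
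\]
Moreover, $\Sthree=\Lambda_1\supsetneq\Lambda_2\supsetneq\cdots$ and $\bigcap_d\Lambda_d=\Stwo$.
\end{theorem}

The theorem is proved in ZFC. It shows that a single modal axiom characterizes uncountable categoricity. It also shows that these robust theories are all Kripke complete, although $\preccurlyeq$ does not satisfy the hypothesis of \cite{SS}.

Shelah's work \cite[Chapter VIII]{Sh} gives large families of pairwise non-embeddable models for most theories, and our invariants descend from his. Such families do not determine a modal logic, however, because the modal operator also ranges over all the models lying between and below their members. We have to extend an \emph{arbitrary} model so that one invariant changes while infinitely many others do not.

Section~\ref{sec:frames} contains the modal part of the argument, which uses buttons \cite{HL} and dials \cite{HLin}. Section~\ref{sec:unstable} treats unstable theories by iterated ultrapowers. It uses ladder orders like those of Baumgartner \cite{Bau}, and the capturing of cuts by elementary submodels as in Ishiu and Moore \cite{IM}. It also covers the ordinary extension relation. Section~\ref{sec:stable} treats stable unsuperstable theories by Shelah's stationary-set invariants, and Section~\ref{sec:dim} deals with dimensions. Section~\ref{sec:super} treats the remaining theories, which are superstable, finite-dimensional and not $\omega$-stable. There we combine forking with a diagonalization in the manner of Sierpi\'nski \cite{Sie}. The cases are put together in Section~\ref{sec:class}.

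\section{Preliminaries}

All signatures are countable. Modal formulas are denoted by $\mvf,\mpsi$, and first-order formulas by $\varphi,\psi,\sigma$. We put $\cc=2^{\aleph_0}$.

\paragraph{Robust theories}
Let $\clC$ be an elementary class, and let $\clR$ be the extension relation $\sqsubseteq$ or the relation $\preccurlyeq$. Write $M\le N$ if $M$ embeds in $N$, elementarily in the second case. A \emph{valuation} assigns to each propositional variable a subclass of $\clC$ closed under isomorphisms. We put $M\vDash\Diamond\mvf$ iff $N\vDash\mvf$ for some $N\ge M$. Using $\clR$ instead of $\le$ gives the same result.

For a model-theoretic language $L$, the theory $\MTh^L(\clC,\clR)$ of \cite{SS} consists of the formulas true throughout $\clC$ under all valuations by classes built from $L$-definable ones with Boolean operations and $\Diamond$. It is \emph{robust} if no stronger language changes it.

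Let $\Lambda(\clC,\clR)$ consist of the formulas true throughout $\clC$ under all valuations, and put $\Lambda(T)=\Lambda(\Mod(T),\preccurlyeq)$. Countably many valuations suffice to refute all other formulas. If $L$ defines the classes used in them, then $\MTh^L(\clC,\clR)=\Lambda(\clC,\clR)$. Such an $L$ is obtained by adjoining these classes as new sentences. So $\Lambda(\clC,\clR)$ is the robust theory. Formally, classes are definable with parameters and soundness statements are schemes. Our refuting valuations are uniformly definable from set parameters.

If any two members of $\clC$ have a common upper bound, then $\le$ is a directed preorder and $\Stwo\subseteq\Lambda(\clC,\clR)$. In particular,
\begin{equation}\label{sound}
\Stwo\subseteq\Lambda(T)\quad\text{for every complete }T.
\end{equation}

\paragraph{Modal logic}
We follow \cite{CZ}. Validity is preserved by p-morphisms. The logic $\Sthree$ is the logic of finite linear preorders. Let $B_{n,k}$ be $\mathcal P(n)\times k$, preordered by inclusion of first coordinates. Every formula outside $\Stwo$ fails in some $B_{n,k}$, since it fails in a finite pre-Boolean algebra \cite[Theorem 11]{HL}. Every finite rooted preorder $F$ has a \emph{Jankov--Fine formula}, which fails in a preorder $W$ iff some cone of $W$ has a p-morphism onto $F$.

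\paragraph{Stability}
Our references are \cite{Sh,Mak,Pil}. For complete stable $T$ we work in a monster model $\MM$, with imaginaries. We write $A\ind{C}B$ for independence, and $AB$ for $A\cup B$. A formula or type is \emph{ranked} if its Morley rank is an ordinal. We use the forking calculus and the following standard facts.

\begin{itemize}
\item[(S1)] A finite tuple is independent from any set over a countable subset of it. A type is ranked iff its non-forking extensions are. Over a countable set there are countably many ranked types. Ranked definable sets are closed under finite products and definable images.
\item[(S2)] If $T$ is superstable, Shelah's rank $R^\infty$ is ordinal-valued, and an extension of a type forks iff it has smaller rank. A family of pairwise orthogonal non-algebraic stationary types has at most $d(T)$ members.
\item[(S3)] For every model $N$ and set $A$, there is a model $N'\supseteq NA$ such that $b\ind{N}A$ implies $b\ind{N}N'$ for all $b$. Any locally atomic model over $NA$ will do; these exist by \cite{Lac}.
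\item[(S4)] If $M\preccurlyeq N$, $\varphi$ is over $M$, and $A\subseteq\varphi(\MM)$, then $A\ind{M\varphi(N)}N$. This is stable embeddedness of $\varphi$.
\end{itemize}

\section{Powers of ordinals and buttons}\label{sec:frames}

\paragraph{The logics $\Lambda_d$}
Let $F_n$ be the poset consisting of a root, a top, and $n$ pairwise incomparable middle points.

\begin{proposition}\label{chain}
We have $\Lambda_1=\Sthree$, $\Lambda_{d+1}\subseteq\Lambda_d$, and $\bigcap_d\Lambda_d=\Stwo$. The Jankov--Fine formula of $F_{d+1}$ belongs to $\Lambda_d\setminus\Lambda_{d+1}$.
\end{proposition}

\begin{proof}
Ordinals are linear, and each finite linear preorder is a p-morphic image of some $\omega\cdot n$. So $\Lambda_1=\Sthree$. Projections are p-morphisms, so $\Lambda_{d+1}\subseteq\Lambda_d$. The frames $\theta^d$ are directed, and
\[
x\mapsto(\{i<n:x_i>0\},\ x_n\bmod k)
\]
is a p-morphism of $\omega^{n+1}$ onto $B_{n,k}$. So the intersection is $\Stwo$.

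The cube $2^{d+1}$ maps onto $F_{d+1}$: send zero to the root, the unit vectors to the middle points, and the rest to the top.

Suppose that $\pi$ is a p-morphism of a cone of $\theta^d$ onto $F_{d+1}$. Let $U$ be the set of points of the cone that are not sent to the root. A finite product of well-orders is a well-quasi-order, so $U$ is generated upwards by finitely many points $u^1,\dots,u^m$. Choose a point $x\notin U$ of the cone with the greatest possible number of pairs $(k,i)$ such that $u^k_i\le x_i$.

Whenever some $u^k_i$ exceeds $x_i$, let $x^i$ result from $x$ by raising the $i$th coordinate to the least such value. Then $x^i\in U$ by the choice of $x$. Every $y\in U$ above $x$ is above some $x^i$. Each $\pi(x^i)$ is below at most one middle point. So at most $d$ middle points are images of points above $x$, although $\pi(x)$ is the root. This is a contradiction.
\end{proof}

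\paragraph{Refuting formulas in models}
The next lemma allows us to ignore the models outside a downward closed part of a cone.

\begin{lemma}\label{cap}
Let $M\in\clC$ be infinite, and let $\clD\ni M$ be a downward closed subclass of $\{N:N\ge M\}$. Let $F$ be a directed preordered set, and let $\pi:\clD\to F$ be a monotone surjection, invariant under isomorphisms. Assume that for all $N\in\clD$ and $x\ge\pi(N)$ there is $N'\ge N$ in $\clD$ with $\pi(N')=x$. Then $\Lambda(\clC,\clR)$ is valid in $F$.
\end{lemma}

\begin{proof}
Let $\mvf$ fail in $F$ under some valuation. Call two points equivalent if they agree on all subformulas of $\mvf$. There are finitely many equivalence classes and $F$ is directed. So there is $z\in F$ such that every class with a member above $z$ is cofinal in $F$. Let $z_0,\dots,z_{k-1}\ge z$ represent these classes.

If $N\ge M$, $N\notin\clD$, and $|N|=\aleph_{\gamma+m}$ with $\gamma$ zero or limit and $m<\omega$, put $\pi(N)=z_{m\bmod k}$. Pull the valuation back along $\pi$. We show by induction that $N\vDash\mpsi$ iff $\pi(N)\vDash\mpsi$, for all $N\ge M$ and all subformulas $\mpsi$. Only the step for $\Diamond\mpsi$ needs an argument.

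Let $N\in\clD$. If $\pi(N)\vDash\Diamond\mpsi$, then $N\vDash\Diamond\mpsi$ by the assumption. Conversely, let $N'\ge N$ satisfy $\mpsi$. Either $N'\in\clD$ and $\pi(N')\ge\pi(N)$, or the class of $\pi(N')$ is cofinal. In both cases $\pi(N)\vDash\Diamond\mpsi$.

Let $N\notin\clD$. Its extensions lie outside $\clD$, and by the upward L\"owenheim--Skolem theorem they are sent to all of the $z_i$. So $N\vDash\Diamond\mpsi$ iff some $z_i$ satisfies $\mpsi$. By the choice of $z$, this holds iff $\pi(N)\vDash\Diamond\mpsi$.
\end{proof}

\begin{definition}
A \emph{system of buttons} over an infinite model $M$ is a sequence $(\clK_j)_{j<\omega}$ of classes, each closed downwards under $\le$ and containing $M$, with the following property. For all $N\ge M$ and $i<\omega$ there is $N'\ge N$ such that $N'\notin\clK_i$, and $N'\in\clK_j$ whenever $j\ne i$ and $N\in\clK_j$.
\end{definition}

\begin{lemma}\label{buttons}
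If $\clC$ has a system of buttons, then $\Lambda(\clC,\clR)\subseteq\Stwo$.
\end{lemma}

\begin{proof}
Put $\pi(N)=\{j:N\notin\clK_j\}$, and let $\clD$ consist of the $N\ge M$ with $\pi(N)$ finite. Lemma~\ref{cap} applies to the poset of finite subsets of $\omega$. This poset has the p-morphism $u\mapsto(u\cap n,\ |u\setminus n|\bmod k)$ onto $B_{n,k}$.
\end{proof}

\section{Logics of unstable theories}\label{sec:unstable}

In this section $\clR$ is $\sqsubseteq$, and $T$ need not be complete.

\begin{theorem}\label{unstable}
Let $\varphi(x,y)$ be quantifier-free, and let some model of $T$ contain tuples $a_n,b_n$ $(n<\omega)$ such that $\varphi(a_m,b_n)$ holds iff $m<n$. Then $\Lambda(\Mod(T),\sqsubseteq)\subseteq\Stwo$. Equality holds if $T$ has the joint embedding property.
\end{theorem}

\paragraph{Capturing}
Put $\lambda=\cc^+$. Fix pairwise disjoint stationary sets $S_j\subseteq\{\delta<\lambda:\operatorname{cf}\delta=\omega_1\}$, $j<\omega$. A \emph{$j$-hull} is an elementary submodel $H$ of some $(H(\chi),\in)$, with $\chi>\lambda$ regular, such that $H$ is closed under countable sequences and $H\cap\lambda\in S_j$.

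Every set belongs to a $j$-hull. Indeed, take a continuous elementary chain $(H_\delta)_{\delta<\lambda}$ of models of size $\cc$ containing this set, with $\delta\subseteq H_\delta$ and $H_\delta^{\,\omega}\subseteq H_{\delta+1}$. Then choose $\delta\in S_j$ with $H_\delta\cap\lambda=\delta$.

\emph{Almost all} $j$-hulls means all those that contain some fixed set. We always include in this set the objects fixed before $H$ is chosen. We say that $H$ \emph{captures} a set $D$ if $D\cap H=X\cap H$ for some $X\in H$.

For $\delta\in\bigcup_j S_j$, fix a strictly increasing sequence $\eta_\delta:\omega_1\to\delta$ cofinal in $\delta$. Let
\[
I_i=\lambda^{<\omega_1}\cup\{\eta_\delta:\delta\in S_i\},
\]
ordered lexicographically, with each sequence preceding its proper extensions.

\begin{lemma}\label{cuts}
For almost all $j$-hulls $H$, with $\delta=H\cap\lambda$, the following hold.
\begin{enumerate}
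\item If $i\neq j$, then $H$ captures $\{u\in I_i:u<v\}$ and $\{u\in I_i:u\le v\}$ for every $v\in I_i$.
\item $H$ does not capture $\{u\in I_j:u<\eta_\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $I_i\cap H$ consists of $\delta^{<\omega_1}$ and the $\eta_\gamma$ with $\gamma\in S_i\cap\delta$. All these sequences take values below $\delta$.

1. We may assume $v\notin H$. Since $\delta\notin S_i$, there is a least $\xi$ with $v(\xi)\ge\delta$. Then $w=v{\restriction}\xi$ belongs to $H$. For $u\in I_i\cap H$ we have $u\ne v$, and $u<v$ iff $u<w$ or $w\subseteq u$. The last condition defines a set in $H$.

2. Suppose that $X\in H$ has the same trace on $H$ as this set. For each $\xi<\omega_1$, the least $\alpha$ with $(\eta_\delta{\restriction}\xi)^\frown\alpha\notin X$ is $\eta_\delta(\xi)+1$. So $\eta_\delta$ is defined from $X$ by recursion. Hence $\eta_\delta\in H$ and $\delta\in H$, which is impossible.
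\end{proof}

Let $\clK_j$ be the class of models $N$ of $T$ such that almost all $j$-hulls capture every set of tuples defined in $N$ by a quantifier-free formula with parameters.

This class is closed downwards. Indeed, let $e:N_0\to N$ be an embedding. Each such set in $N_0$ is the preimage of one in $N$, and a hull containing $e$ contains the preimages of its own members. Also, $\clK_j$ contains all countable models, since hulls are closed under countable sequences.

\paragraph{Iterated ultrapowers}
Fix a non-principal ultrafilter $U$ on $\omega$. For a linear order $I$, let $N[I]$ be the iterated ultrapower of $N$ by $U$ along $I$, with finite supports \cite[Section 6.5]{CK}.

Its elements are represented by functions $\omega^I\to N$ that depend on finitely many coordinates. A formula holds of such functions iff it holds of their values for $U$-almost all choices of the first relevant coordinate, then $U$-almost all choices of the second, and so on. The model $N$ embeds elementarily in $N[I]$.

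\begin{lemma}\label{preserve}
If $j\ne i$ and $N\in\clK_j$, then $N[I_i]\in\clK_j$.
\end{lemma}

\begin{proof}
Let $H$ be one of almost all $j$-hulls. Let $D=\{b:N[I_i]\vDash\psi(a,b)\}$ with $\psi$ quantifier-free. Represent the tuple $a$ by a function $f$ on $\omega^k$, with coordinates $v_1<\dots<v_k$ in $I_i$.

Suppose that $b$ is represented by a function $g$ on $\omega^l$, with coordinates $w_1<\dots<w_l$. A rule depending only on $U$ decides whether $b\in D$ from the truth values of the statements
\[
w_s<v_r,\qquad w_s\le v_r,\qquad N\vDash\psi(f(m),g(n))\quad(m\in\omega^k,\ n\in\omega^l).
\]
By Lemma~\ref{cuts} and the assumption on $N$, there are $Y_r,Y'_r,X_m\in H$ with the same traces on $H$ as $\{w:w<v_r\}$, $\{w:w\le v_r\}$, and $\psi(f(m),N)$, respectively. This family is countable, so it belongs to $H$.

Let $X$ be the set of all $b$ having a representative for which the rule answers ``yes'' when the truth values are read off from $Y_r,Y'_r,X_m$. Then $X\in H$. If a representative belongs to $H$, so do its coordinates and its values, and therefore the truth values read off are the correct ones. By elementarity, every tuple $b\in H$ from $N[I_i]$ has a representative in $H$. If $b\in X$, one such representative witnesses this. Hence $X\cap H=D\cap H$.
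\end{proof}

\begin{proof}[Proof of Theorem~\ref{unstable}]
Let $M$ be a countable model of $T$ containing the $a_n,b_n$, and let $N\sqsupseteq M$. For $v\in I_i$, let $a^*_v,b^*_v$ be the tuples in $N[I_i]$ represented by $n\mapsto a_n$ and $n\mapsto b_n$ on the coordinate $v$. Then $\varphi(a^*_u,b^*_v)$ holds iff $u<v$.

Let $H$ be an $i$-hull containing the map $u\mapsto a^*_u$, and put $\delta=H\cap\lambda$. If $H$ captures the set defined by $\varphi(x,b^*_{\eta_\delta})$, then it captures $\{u:u<\eta_\delta\}$. So $N[I_i]\notin\clK_i$ by Lemma~\ref{cuts}. By Lemma~\ref{preserve}, the $\clK_j$ form a system of buttons over $M$. Now apply Lemma~\ref{buttons}.
\end{proof}

\begin{corollary}\label{unstablecomplete}
If $T$ is complete and unstable, then $\Lambda(T)=\Stwo$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{unstable} to the Morleyization of $T$.
\end{proof}

\begin{example}
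The robust theory of $\sqsubseteq$ is $\Stwo$ on graphs, partial orders, linear orders, lattices, non-trivial Boolean algebras, semigroups, monoids and groups. For groups, take the formula $xy\ne yx$ and the permutations $a_m=(3m,3m+1)$ and $b_n=\prod_{m<n}(3m+1,3m+2)$.
\end{example}

\section{Logics of stable unsuperstable theories}\label{sec:stable}

From now on $T$ is complete and has infinite models, and $\clR$ is $\preccurlyeq$.

\begin{theorem}\label{strict}
If $T$ is stable but not superstable, then $\Lambda(T)=\Stwo$.
\end{theorem}

\paragraph{The invariant}
Let $|N|\le\aleph_1$. Write $N$ as the union of a continuous chain $(N_\alpha)_{\alpha<\omega_1}$ of countable sets. Let $\Bad(N)$ be the set of limit $\delta<\omega_1$ such that some finite tuple from $N$ forks with $N_\delta$ over $N_\alpha$ for every $\alpha<\delta$. Any two such chains agree on a club. So $\Bad(N)$ is well defined modulo non-stationary sets, and we read inclusions between these sets in that sense.

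\begin{lemma}\label{badmon}
If $N\preccurlyeq P$ and $|P|\le\aleph_1$, then $\Bad(N)\subseteq\Bad(P)$.
\end{lemma}

\begin{proof}
By (S1), there is a club of $\alpha$ such that $N_\alpha\subseteq P_\alpha$ and $N\ind{N_\alpha}P_\alpha$. Let $\delta\notin\Bad(P)$ be a limit point of this club, and let $a$ be a tuple from $N$. Then $a\ind{P_\alpha}P_\delta$ for some $\alpha<\delta$ in the club. By transitivity $a\ind{N_\alpha}P_\delta$, so $a\ind{N_\alpha}N_\delta$.
\end{proof}

\paragraph{Free constructions}
A \emph{free construction} over $N$ is a well-ordered sequence of finite tuples $c_t$, together with finite sets $E_t\subseteq N$ and sets $s(t)$ of earlier indices, such that
\[
c_t\ind{E_t\,c_{s(t)}}N\,c_{<t}.
\]
Here $c_X=\bigcup_{t\in X}c_t$. A set $X$ of indices is \emph{closed} if $s(t)\subseteq X$ for all $t\in X$.

\begin{lemma}\label{free}
If $X,Y$ are closed and $\bigcup_{t\in X}E_t\subseteq E\subseteq N$, then $c_X\ind{E\,c_{X\cap Y}}N\,c_Y$.
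\end{lemma}

\begin{proof}
We prove this for the restrictions of $X,Y$ to initial segments of the index set, by induction. Limit steps follow from finite character. Assume it for the restrictions $X',Y'$ to the indices below $t$.

If $t\in X\setminus Y$, then $c_t\ind{E\,c_{X'}}N\,c_{Y'}$, and transitivity adds $c_t$ on the left. If $t\in Y$, then $c_t\ind{N\,c_{Y'}}c_{X'}$, and transitivity adds $c_t$ on the right. If also $t\in X$, we then move $c_t$ into the base.
\end{proof}

\begin{lemma}\label{badext}
Let $|N|\le\aleph_1$, and let $S\subseteq\omega_1$ be a set of limit ordinals. There is $N'\succcurlyeq N$ with $|N'|\le\aleph_1$ and $\Bad(N')=\Bad(N)\cup S$.
\end{lemma}

\begin{proof}
As $T$ is not superstable, there are finite tuples $a,b_0,b_1,\dots$ such that $a$ forks with $b_n$ over $b_0\dots b_{n-1}$ for all $n$. For $\delta\in S$, fix a strictly increasing $\eta_\delta:\omega\to\delta$ cofinal in $\delta$. We make a free construction over $N$ in three parts, always taking non-forking extensions.
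\begin{itemize}
\item \emph{Nodes.} For non-empty $\nu\in\omega_1^{<\omega}$, in order of length, choose $c_\nu$ so that $(c_{\nu\restriction1},\dots,c_\nu)$ has the type of $(b_0,\dots,b_{|\nu|-1})$. Here $E_\nu=\emptyset$, and $s(\nu)$ consists of the proper non-empty initial segments of $\nu$.
\item \emph{Leaves.} For $\delta\in S$, choose $c_\delta$ so that $(c_\delta,c_{\eta_\delta\restriction1},c_{\eta_\delta\restriction2},\dots)$ has the type of $(a,b_0,b_1,\dots)$. Here $E_\delta=\emptyset$, and $s(\delta)$ is the \emph{branch} $\{\eta_\delta{\restriction}n:0<n<\omega\}$.
\item \emph{Witnesses.} In $\omega_1$ further steps, realize all consistent formulas over the set being constructed. For a witness, the finite sets $E_t$ and $s(t)$ record the parameters of its formula.
\end{itemize}
The result is a model $N'$. Let $Y_\alpha$ consist of the nodes in $\alpha^{<\omega}$, the leaves below $\alpha$, and the first $\alpha$ witnesses. Put $N'_\alpha=N_\alpha c_{Y_\alpha}$. Let $C$ be a club of $\alpha$ such that $Y_\alpha$ is closed and $E_t\subseteq N_\alpha$ for $t\in Y_\alpha$. Let $\delta$ be a limit point of $C$.

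Suppose $\delta\in S$. Given $\alpha\in C\cap\delta$, let $n$ be least with $\eta_\delta(n)\ge\alpha$, and put $B=c_{\eta_\delta\restriction1}\dots c_{\eta_\delta\restriction n}$. Lemma~\ref{free}, applied to the leaf $\delta$ with its branch and to $Y_\alpha$, gives $c_\delta\ind{B}N'_\alpha$. But $c_\delta$ forks with $c_{\eta_\delta\restriction(n+1)}\subseteq N'_\delta$ over $B$. So it forks with $N'_\delta$ over $N'_\alpha$. Thus $\delta\in\Bad(N')$.

Suppose $\delta\notin S\cup\Bad(N)$. Any finite tuple from $N'$ lies in a set $E\,c_X$, where $X$ is the closure of a finite set of indices and $E\subseteq N$ is finite and includes all $E_t$, $t\in X$. The set $X$ is finite apart from the branches of finitely many leaves $\gamma\ne\delta$. If $\gamma<\delta$, the branch lies in $Y_\gamma$. If $\gamma>\delta$, it meets $Y_\delta$ in a finite set. So there is $\alpha\in C\cap\delta$ with $X\cap Y_\delta\subseteq Y_\alpha$ and $E\ind{N_\alpha}N_\delta$.

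Lemma~\ref{free} gives
\[
c_{Y_\delta}\ind{N_\delta}N\qquad\text{and}\qquad c_X\ind{E\,c_{X\cap Y_\delta}}N\,c_{Y_\delta}.
\]
The first relation yields $E\ind{N'_\alpha}N'_\delta$, and the second yields $c_X\ind{E\,N'_\alpha}N'_\delta$. Hence $E\,c_X\ind{N'_\alpha}N'_\delta$, and $\delta\notin\Bad(N')$. Lemma~\ref{badmon} gives the remaining inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Take pairwise disjoint stationary sets $S_j\subseteq\omega_1$ of limit ordinals. Let $\clK_j$ consist of the $N$ such that $|N|\le\aleph_1$ and $\Bad(N)\cap S_j$ is non-stationary. By Lemmas \ref{badmon} and~\ref{badext}, these classes form a system of buttons over any countable model. (If $|N|>\aleph_1$, take $N'=N$.) Apply Lemma~\ref{buttons} and (\ref{sound}).
\end{proof}

\section{Dimensions}\label{sec:dim}

\paragraph{Soundness}
We use the structure theorem for non-multidimensional $\omega$-stable theories; see \cite[Chapter IX]{Sh} and \cite{Mak}. It applies to every $\omega$-stable theory with finitely many dimensions.

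\begin{fact}\label{structure}
Let $T$ be $\omega$-stable with $d(T)=d$ finite, and let $M$ be its prime model. There are pairwise orthogonal strongly regular types $q_1,\dots,q_d$ over $M$ with the following property. If $N\succcurlyeq M$ and each $I_k$ is a maximal Morley sequence of $q_k$ in $N$, then $N$ is prime over $MI_1\dots I_d$.
\end{fact}

\begin{proposition}\label{dimsound}
If $T$ is $\omega$-stable and $d(T)=d$ is finite, then $\Lambda_d\subseteq\Lambda(T)$.
\end{proposition}

\begin{proof}
For a $d$-tuple $x$ of cardinals, finite or infinite, let $N(x)$ be prime over $MI_1\dots I_d$, where $I_k$ is a Morley sequence of $q_k$ of length $x_k$. By orthogonality and the uniqueness of prime models, $x$ determines $N(x)$ up to isomorphism. The map $x\mapsto N(x)$ is monotone, and it is onto by Fact~\ref{structure}. If $N(x)\preccurlyeq P$, extend the $I_k$ to maximal Morley sequences in $P$. This shows that $P\cong N(y)$ for some $y\ge x$. So the map is a p-morphism.

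The cardinals are order-isomorphic to the ordinals. Hence a formula $\mvf\notin\Lambda(T)$ fails at some point of $\mathrm{Ord}^d$ under some valuation. Choose $\theta$ so that $\theta^d$ contains this point, and contains a witness for each subformula $\Diamond\mpsi$ of $\mvf$ true at any point of $\theta^d$. Then $\mvf$ fails in $\theta^d$.
\end{proof}

\paragraph{Completeness}
Let $T$ be superstable. An \emph{a-model} is a model that realizes all strong types over its finite subsets. Below, a \emph{class} is a non-orthogonality class of regular types. For the following see \cite[Chapters IV, V]{Sh} and \cite{Mak}.

\begin{fact}\label{amodels}
\begin{enumerate}
\item Over every set there is an a-prime model, unique up to isomorphism over that set. It embeds over the set in every a-model containing the set.
\item Let $N$ be an a-model. Each class non-orthogonal to $N$ contains a regular strong type over a finite subset of $N$. The size of a maximal Morley sequence of this type in $N$ is infinite and depends only on the class. It is the \emph{dimension} of the class in $N$. Elementary embeddings of a-models are injective on classes and do not decrease dimensions.
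\item In an a-prime model over a finite set, all dimensions are $\aleph_0$.
\item Let $N$ be an a-model, let $I$ be a Morley sequence of a regular type $q$ over $N$, and let $N'$ be a-prime over $NI$. In $N'$, the dimension of the class of $q$ is increased by $|I|$. The other classes non-orthogonal to $N$ keep their dimensions. The remaining classes non-orthogonal to $N'$ have dimension $\aleph_0$.
\end{enumerate}
\end{fact}

The last clause holds for the following reason. After finitely many terms are removed, a Morley sequence in a type orthogonal to $N$ is a Morley sequence over $NI$. An a-prime model over a set contains no uncountable indiscernible set over it.

\begin{proposition}\label{dimcomplete}
If $T$ is superstable, $d$ is finite, and $1\le d\le d(T)$, then $\Lambda(T)\subseteq\Lambda_d$.
\end{proposition}

\begin{proof}
Fix $\theta>0$. For $1\le k\le d$ and $\xi<\theta$, put $\lambda_{k,\xi}=\aleph_{\theta\cdot k+\xi}$. Say that an a-model has \emph{shape} $x\in\theta^d$ if exactly $d$ classes have uncountable dimension in it, and these dimensions are $\lambda_{1,x_1}<\dots<\lambda_{d,x_d}$.

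Start with an a-prime model over a finite set on which $d$ pairwise orthogonal regular types are based. By Fact~\ref{amodels}(3,4), it extends to an a-model $M$ of shape $(0,\dots,0)$. Likewise, an a-model of shape $x$ extends to one of any shape $y\ge x$.

Let $N^a$ denote the a-prime model over $N$. Let $\clD$ consist of the $N\ge M$ such that $N^a$ has a shape, and let $\pi(N)$ be that shape.

Suppose that $M\le N\le P$ and $\pi(P)=y$. Then $M\le N^a\le P^a$. By Fact~\ref{amodels}(2), exactly $d$ classes have uncountable dimension in $N^a$, and the $k$th smallest of these dimensions lies between $\lambda_{k,0}$ and $\lambda_{k,y_k}$. So $N\in\clD$ and $\pi(N)\le y$. Since $N\le N^a$, the other hypotheses of Lemma~\ref{cap} hold too. Thus $\Lambda(T)$ is valid in $\theta^d$.
\end{proof}

\section{Logics of finite-dimensional superstable theories}\label{sec:super}

\begin{theorem}\label{super}
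If $T$ is superstable but not $\omega$-stable, and $d(T)$ is finite, then $\Lambda(T)=\Stwo$.
\end{theorem}

Here the dimensions give only $\Lambda(T)\subseteq\Lambda_{d(T)}$. We shall obtain buttons from the sets of types that a model realizes over its countable submodels.

\paragraph{Small elements}
In this section \emph{rank} means $R^\infty$. Since $T$ is not $\omega$-stable, the formula $x=x$ has no Morley rank. Let $\rho$ be the least rank of a formula in one variable, with parameters, that has no Morley rank.

An element $b$ is \emph{small over} $C$ if there is an imaginary $u$ such that $\tp(u/C)$ and $\tp(b/Cu)$ both have Morley rank. Smallness persists when $C$ grows, and it is witnessed by a finite subset of $C$. By (S1), the elements small over a countable set realize countably many types over it.

\begin{lemma}\label{small}
Let $\tp(b/C)$ have rank at most $\rho$.
\begin{enumerate}
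\item If $b$ forks with $D$ over $C$, then $b$ is small over $CD$.
\item If $b$ is not small over $C$, then $\stp(b/C)$ is non-algebraic and orthogonal to every type with Morley rank.
\item Let $b$ be not small over $C$. If $b\ind{C}D$, or if all elements of $D$ are small over $C$, then $b$ is not small over $CD$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The type $\tp(b/CD)$ has rank less than $\rho$, so it has Morley rank.

2. Algebraic elements are small. For the rest we use the standard canonical base argument for internality; cf.\ \cite[Chapter 7]{Pil}. Non-orthogonality to a type with Morley rank gives finite tuples $c,a$ such that $b\ind{C}c$, the type $\tp(a/Cc)$ has Morley rank, and $b$ forks with $ca$ over $C$.

The canonical base of $\stp(ca/Cb)$ contains an element $u\in\acl(Cb)\setminus\acl(C)$. This $u$ is definable from a finite Morley sequence $(c_ia_i)_{i<n}$ in that type. Put $\bar c=(c_i)_{i<n}$. Then $\bar c\ind{C}b$, so $u\ind{C}\bar c$. By (S1), $\tp(u/C\bar c)$ has Morley rank, and hence so does $\tp(u/C)$. Since $b$ forks with $u$ over $C$, the type $\tp(b/Cu)$ has Morley rank as well. So $b$ is small over $C$.

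3. Let $b\ind{C}C'$ with $C'\supseteq C$, and let $a$ be small over $C'$ via $u$. By (2), $b\ind{C'}u$ and $b\ind{C'u}a$. Hence
\begin{equation}\label{orth}
b\ind{C}C'a.
\end{equation}
If all elements of $D$ are small over $C$, repeated use of (\ref{orth}) gives $b\ind{C}D$. If $b\ind{C}D$ and $b$ were small over $CD$, then (\ref{orth}) with $a=b$ would make $b$ algebraic over $C$.
\end{proof}

Consider the non-algebraic global $1$-types of rank at most $\rho$ that are orthogonal to all types with Morley rank. By (S2), there is a finite maximal family of pairwise orthogonal such types. Choose a formula of rank at most $\rho$ in each member of the family. Let $\varphi(x)$ be the disjunction of these formulas and of a formula of rank $\rho$ without Morley rank.

Choose a countable model $M$ such that $\varphi$ is over $M$ and
\[
G=\{p\in S_1(M):\varphi\in p\}
\]
has size $\cc$. For an elementary embedding $e:M\to\MM$, let $\varphi^e$ and $p^e$ be the images of $\varphi$ and $p$.

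\begin{lemma}\label{transfer}
Let $e(M)\preccurlyeq M'\preccurlyeq N$. Every $b\in N$ whose type over $M'$ has rank at most $\rho$ is small over $M'\varphi^e(N)$.
\end{lemma}

\begin{proof}
We may assume that $b$ is not small over $M'$. Put $p=\tp(b/M')$. The maximality of our family is preserved by automorphisms. So, by Lemma~\ref{small}(2), $p$ is non-orthogonal to a type containing $\varphi^e$.

Hence there are $c\ind{M'}b$, an element $a\in\varphi^e(\MM)$, and a formula $\sigma(x,y,z)$ over $M'$ such that $\sigma(b,a,c)$ holds but $\sigma(x,a,c)$ is not in the global non-forking extension of $p$. Let $\sigma^p(y,z)$ be the $\sigma$-definition of $p$, which is over $M'$. Then $c$ satisfies
\[
\exists y\,\bigl(\varphi^e(y)\wedge\sigma(b,y,z)\wedge\neg\sigma^p(y,z)\bigr).
\]
Since $\tp(c/M'b)$ is finitely satisfiable in $M'$, some tuple from $M'$ also satisfies this formula. Take a witness $a'\in\varphi^e(N)$ for that tuple. Then $b$ forks with $a'$ over $M'$, and Lemma~\ref{small}(1) applies.
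\end{proof}

\begin{definition}
A set $C\subseteq\MM$ \emph{spans} a model $N$ if, for every formula $\psi(x)$ over $N$ of rank at most $\rho$, there is a countable set $B$ such that all elements of $\psi(N)$ are small over $BC$.
\end{definition}

The sets $B$ and $C$ need not lie in $N$. Thus $C$ also spans every elementary submodel of $N$.

\begin{lemma}\label{span}
Let $e(M)\preccurlyeq N$ and $A\subseteq\varphi^e(\MM)$. There is a model $N'\supseteq NA$ such that $CA$ spans $N'$ whenever $C$ spans $N$.
\end{lemma}

\begin{proof}
Identify $M$ with $e(M)$, and take $N'$ as in (S3). Let $b\in\varphi(N')$. If $b\ind{M}NA$, then $b\ind{M}N'$, so $b\in M$. Otherwise $b$ forks with $NA$ over $M$. By (S4) we have $bA\ind{M\varphi(N)}N$, so $b$ forks with $\varphi(N)A$ over $M$. In both cases $b$ is small over $M\varphi(N)A$.

Let $C$ span $N$. Choose a countable $B\supseteq M$ such that all elements of $\varphi(N)$ are small over $BC$. By Lemma~\ref{small}(3), all elements of $\varphi(N')$ are small over $BCA$.

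Now let $\psi$ be over $N'$ and of rank at most $\rho$. Take a countable $M'\preccurlyeq N'$ containing $M$ and the parameters of $\psi$. By Lemma~\ref{transfer}, all elements of $\psi(N')$ are small over $M'\varphi(N')$. By Lemma~\ref{small}(3), they are small over $M'BCA$.
\end{proof}

\paragraph{Diagonalization}
A \emph{configuration} is a countable model together with an $\omega$-sequence of elementary embeddings of $M$ into it. Up to isomorphism there are at most $\cc$ configurations. List representatives as $(M_\gamma,(e_{\gamma,n})_{n<\omega})$, $\gamma<\cc$. By recursion on $\beta<\cc$, choose $p_\beta\in G$ so that the following holds.

\begin{itemize}
\item[$(*)$] Let $\gamma\le\beta$. Let $c_1,\dots,c_k$ $(k\ge0)$ be independent over $M_\gamma$, where each $c_l$ realizes the non-forking extension to $M_\gamma$ of $p_{\xi_l}^{e_{\gamma,n_l}}$ for some $\xi_l<\beta$ and $n_l<\omega$. Then for every $n$, no realization of $p_\beta^{e_{\gamma,n}}$ is small over $M_\gamma c_1\dots c_k$.
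\end{itemize}

This is possible. By stationarity, the indices $\xi_l,n_l$ determine $\tp(c_1\dots c_k/M_\gamma)$. Each choice of $\gamma$, $n$ and these indices excludes only countably many members of $G$. So at most $|\beta|+\aleph_0<\cc$ members are excluded in all.

Fix pairwise disjoint unbounded sets $\Gamma_w\subseteq\cc$, for $w\in\omega\times\omega_1$. A \emph{$w$-block} is a set $\{c_\xi:\xi\in\Gamma_w\}$ such that, for a single elementary embedding $e:M\to\MM$, each $c_\xi$ realizes $p_\xi^e$. For $W\subseteq\omega\times\omega_1$, a \emph{$W$-set} is a union of blocks, with one $w$-block for each $w\in W$.

\begin{lemma}\label{diag}
Let $W$ be countable and $w\notin W$. If $N$ contains a $w$-block together with the corresponding model $e(M)$, then no $W$-set spans $N$.
\end{lemma}

\begin{proof}
Suppose that a $W$-set $C$ spans $N$. Choose a countable $B$ such that all elements of $\varphi^e(N)$ are small over $BC$. Let $M'$ be a countable model containing $B$, $e(M)$, and the images of $M$ belonging to the blocks of $C$. With these embeddings, $M'$ is isomorphic to the $\gamma$th configuration for some $\gamma$. So $(*)$ applies to it.

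Pick $\beta\in\Gamma_w$ with $\beta\ge\gamma$, and put $\Xi=\{\beta\}\cup\bigcup_{v\in W}\Gamma_v$. Let $c_\beta$ be the element of the $w$-block with index $\beta$. For the other $\xi\in\Xi$, let $c_\xi$ be the element of $C$ with index $\xi$. Define $\Xi_0\subseteq\Xi$ by recursion:
\[
\xi\in\Xi_0\quad\text{iff}\quad c_\xi\text{ is not small over }M'c_{\Xi_0\cap\xi}.
\]
By Lemma~\ref{small}(1), the $c_\xi$ with $\xi\in\Xi_0$ are independent over $M'$. Each of them realizes the non-forking extension to $M'$ of its prescribed type. Since smallness is witnessed by finite subsets, $(*)$ shows that every $\xi\in\Xi$ with $\xi\ge\gamma$ belongs to $\Xi_0$. In particular, $\beta\in\Xi_0$.

Put $D=M'c_{\Xi_0\setminus\{\beta\}}$. By independence and Lemma~\ref{small}(3), $c_\beta$ is not small over $D$. Every $\xi\in\Xi\setminus\Xi_0$ is less than $\gamma$, hence less than $\beta$, so $c_\xi$ is small over $D$. By Lemma~\ref{small}(3) again, $c_\beta$ is not small over $M'C$. This contradicts the choice of $B$.
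\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
Let $\clK_j$ consist of the models spanned by a $W$-set for some countable $W\subseteq(\omega\setminus\{j\})\times\omega_1$. This class is invariant under automorphisms of $\MM$ and closed downwards. It contains $M$, since the empty set spans every countable model.

Let $e(M)\preccurlyeq N$ and $i<\omega$. For each $j$ with $N\in\clK_j$, choose $W_j$ and a $W_j$-set $C_j$ witnessing this. The union of the $W_j$ is countable, so some $w=(i,\nu)$ lies outside it. Let $A$ be a $w$-block for the embedding $e$, and take $N'$ from Lemma~\ref{span}.

If $j\ne i$ and $N\in\clK_j$, then $C_jA$ is a $(W_j\cup\{w\})$-set spanning $N'$. So $N'\in\clK_j$. By Lemma~\ref{diag}, $N'\notin\clK_i$. Thus the $\clK_j$ form a system of buttons over $M$. Apply Lemma~\ref{buttons} and (\ref{sound}).
\end{proof}

\section{The classification}\label{sec:class}

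\begin{proof}[Proof of Theorem~\ref{main}]
The statements about the logics $\Lambda_d$ are in Proposition~\ref{chain}. If $T$ is not superstable, then $\Lambda(T)=\Stwo$ by Corollary~\ref{unstablecomplete} or Theorem~\ref{strict}.

Let $T$ be superstable. If $d(T)$ is infinite, Proposition~\ref{dimcomplete} gives $\Lambda(T)\subseteq\bigcap_d\Lambda_d=\Stwo$, and equality follows from (\ref{sound}). If $d(T)$ is finite and $T$ is not $\omega$-stable, apply Theorem~\ref{super}. If $d(T)=d$ is finite and $T$ is $\omega$-stable, then $\Lambda(T)=\Lambda_d$ by Propositions \ref{dimsound} and~\ref{dimcomplete}.
\end{proof}

\begin{corollary}
Let $T$ be a complete countable theory with infinite models.
\begin{enumerate}
\item $\Lambda(T)$ is Kripke complete.
\item $T$ is uncountably categorical iff $\Lambda(T)$ contains the formula
\[
\Box(\Box\mathsf p\to\mathsf q)\vee\Box(\Box\mathsf q\to\mathsf p).
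\]
\item For $1\le d<\omega$, $T$ is $\omega$-stable with at most $d$ dimensions iff $\Lambda(T)$ contains the Jankov--Fine formula of $F_{d+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{main} and Proposition~\ref{chain}. For (2), recall that the displayed formula axiomatizes $\Sthree$ over $\mathrm{S4}$, and that $T$ is uncountably categorical iff it is $\omega$-stable and $d(T)=1$ \cite[Chapter IX]{Sh}.
\end{proof}

\begin{example}
Algebraically closed fields of a fixed characteristic have the robust theory $\Sthree$. The theory of a partition into $d$ named infinite parts has $\Lambda_d$, so every logic in Theorem~\ref{main} occurs. Differentially closed fields of characteristic zero, real closed fields, the theory of $(\mathbb Z,+)$, and every completion of Peano arithmetic have $\Stwo$. For model complete theories, Theorem~\ref{main} also describes the relation $\sqsubseteq$.
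\end{example}

\begin{remark}
In the first-order language all these modal theories are trivial, because the models of $T$ are elementarily equivalent. Our refuting valuations may depend on stationary sets or on the diagonalization of Section~\ref{sec:super}. We do not know for which $T$ the second-order language already gives the robust theory.

For $2\le d<\omega$ we have described $\Lambda_d$ only semantically, and we make no claim about its axiomatizability. Products of converse well-orders play a similar role for the submodel relation \cite{SS,SS2}. A classification for the elementary submodel relation remains open.
\end{remark}

\end{document}
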